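\documentclass[12pt]{amsproc}

\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amscd}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\lra}{\longrightarrow}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathbf{1}}

\begin{document}

\title[The BAP on subspaces of $\ell_p$, by lifting]{The bounded approximation property on subspaces of $\ell_p$, $0<p\leq 1$, by lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of a theorem of Cabello S\'anchez, Castillo and Moreno: if $0<p\leq 1$ and $\ell_p/Y$ has the bounded approximation property, then so does $Y$. The approximating operators of the quotient are lifted to $\ell_p$, one unit vector at a time, and then restricted to $Y$. The approximation constant is preserved.
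\end{abstract}

\maketitle

\section{Introduction}

The bounded approximation property (BAP) does not pass to subspaces in general, but it does pass from a separable Banach space $X$ to the kernel of any surjection $\ell_1\lra X$. This was discovered by Lusky \cite{L} and extended to surjections from $\mathscr L_1$-spaces by Castillo and Moreno \cite{CM}. Cabello S\'anchez, Castillo and Moreno \cite[Corollary 2.9]{CCM} then showed that local convexity is not needed: \emph{if $0<p\leq 1$, $Q:\ell_p\lra X$ is a surjective operator and $X$ is a quasi Banach space with the BAP, then $\ker Q$ has the BAP.} This note gives a simpler proof of their theorem. The second topic of \cite{CCM}, complementably universal spaces, is independent of the first and is not treated here.\medskip

The proof in \cite{CCM}, which is the only one we know for $p<1$, follows the plan of \cite{CM}. With the help of a universal $p$-Banach space one builds a space $\operatorname{co}^{(p)}(X)$ that linearizes the $p$-linear maps on $X$. A perturbation argument for these nonlinear maps shows that $\operatorname{co}^{(p)}(X)$ has the BAP, the constant being multiplied by $3^{1/p}$. Finally, a twisted sum and a diagonal sequence exhibit $\ker Q$ as a complemented subspace of $\operatorname{co}^{(p)}(X)\oplus\ell_p$.

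We use no auxiliary spaces, nonlinear maps or duality. Each operator $T$ on $X$ has liftings, that is, operators $S$ on $\ell_p$ with $QS=TQ$, and these map $\ker Q$ into itself. So it suffices to find liftings that have finite rank, are uniformly bounded and tend to the identity. Now, the quasinorm of $S$ is just $\sup_i\|Se_i\|$, so the vectors $Se_i$ can be chosen independently of each other. When $T$ has finite rank, compactness lets us take them all in one finite dimensional subspace. When $T$ fixes $Qe_1,\dots,Qe_n$, we are also free to take $Se_i=e_i$ for $i\leq n$. That is the whole proof, and it loses nothing in the constant.\medskip

The idea of approximating the identity of a space by finite rank operators that preserve a given subspace is due to Figiel, Johnson and Pe\l czy\'nski \cite{FJP}, who called this the BAP of a pair; see also \cite{FJ}. They used it to pass the BAP from a subspace of an $\mathscr L_\infty$-space to the quotient \cite[Theorem 2.1(a)]{FJP}, and our argument should be seen as the projective counterpart of theirs. Lifting through the unit vectors is the classical proof that $\ell_p$ is projective. Lemma~\ref{lem:ball} is a standard compactness remark, which takes the place of the finite net arguments in \cite[Lemma 1.1]{CM} and \cite[Lemma 2.4]{CCM}.

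\section*{Notation and standard facts}

Scalars are real or complex, $0<p\leq 1$, and operators are linear and bounded. A general reference is \cite{KPR}.

\subsection*{$p$-Banach spaces}
The quasinorm of a $p$-Banach space $Z$ satisfies $\|z+w\|^p\leq\|z\|^p+\|w\|^p$, and is therefore continuous. A finite dimensional subspace carries its usual topology, so it is closed, its closed balls are compact, and all linear maps defined on it are bounded. If $Y$ is a closed subspace of $Z$, we write $Q:Z\lra Z/Y$ for the natural map and give $Z/Y$ the $p$-norm $\|Qz\|=\inf_{y\in Y}\|z+y\|$.

\subsection*{Operators on $\ell_p$}
Let $(e_i)$ be the unit basis of $\ell_p$. For every bounded sequence $(z_i)$ in a $p$-Banach space $Z$ there is exactly one operator $S:\ell_p\lra Z$ with $Se_i=z_i$, and
\begin{equation}\label{eq:columns}
\|S\|=\sup_i\|z_i\|.
\end{equation}
This follows from $\|\sum_i c_iz_i\|^p\leq\sum_i|c_i|^p\|z_i\|^p$. If all the $z_i$ lie in a finite dimensional subspace, so does the range of $S$.

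\subsection*{Approximation properties}
We use the same notion as \cite{CCM}.

\begin{definition}
Let $\lambda\geq1$. A quasi Banach space $X$ has the $\lambda$-AP if, given $\mu>\lambda$ and a finite dimensional $E\subset X$, some finite rank operator $T:X\lra X$ with $\|T\|<\mu$ fixes every point of $E$. The BAP is the $\lambda$-AP with $\lambda$ unspecified.
\end{definition}

As usual, it is enough to fix points approximately:

\medskip
\noindent$(\dagger)$ \emph{If the identity of a $p$-Banach space $X$ is the pointwise limit of a sequence, or a net, of finite rank operators $S_n$ with $\|S_n\|\leq\mu$, then $X$ has the $\mu$-AP.}
\medskip

Indeed, if $E$ is finite dimensional, then $\|(\id-S_n)|_E\|\to0$. In particular some $S_m$ is injective on $E$. Following $S_m$ by a linear map $S_m[X]\lra E$ that inverts $S_m|_E$, we get a bounded projection $P$ of $X$ onto $E$. The finite rank operators $S_n+(\id-S_n)P$ fix $E$, and $\|(\id-S_n)P\|\to 0$.

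\section{From the quotient to the kernel}

\subsection{Lifting a finite dimensional ball}

\begin{lemma}\label{lem:ball}
Let $Y$ be a closed subspace of a $p$-Banach space $Z$, let $F$ be a finite dimensional subspace of $Z/Y$ and let $0\leq r<\mu$. There is a finite dimensional subspace $G\subset Z$ such that every $x\in F$ with $\|x\|\leq r$ equals $Qg$ for some $g\in G$ with $\|g\|<\mu$.
\end{lemma}

\begin{proof}
Take any linear map $L:F\lra Z$ with $QL=\id_F$. The sets
$$
U_y=\{x\in F:\|Lx+y\|<\mu\}\qquad(y\in Y)
$$
are open in $F$. By the definition of the quotient $p$-norm they cover the compact ball $\{x\in F:\|x\|\leq r\}$. Choose a finite subcover $U_{y_1},\dots,U_{y_k}$ and let $G$ be spanned by $L[F]$ and $y_1,\dots,y_k$.
\end{proof}

\subsection{Lifting the approximating operators}

\begin{theorem}\label{th:main}
Let $Y$ be a closed subspace of $\ell_p$, where $0<p\leq1$. If $X=\ell_p/Y$ has the $\lambda$-AP, then $Y$ has the $\lambda$-AP.
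\end{theorem}

\begin{proof}
Fix $\mu>\lambda$. Given $n$, take a finite rank operator $T$ on $X$ that fixes $Qe_1,\dots,Qe_n$, with $\|T\|<\mu$. By Lemma~\ref{lem:ball}, with $F=T[X]$ and $r=\|T\|$, there are vectors $g_i$, all in one finite dimensional subspace of $\ell_p$, such that $Qg_i=TQe_i$ and $\|g_i\|<\mu$ for every $i$. Define $S_n:\ell_p\lra\ell_p$ by
$$
S_ne_i=\begin{cases} e_i&\text{if } i\leq n,\\ g_i&\text{if } i>n.\end{cases}
$$
Then:
\begin{itemize}
\item $S_n$ has finite rank, and $\|S_n\|\leq\mu$ by (\ref{eq:columns}).
\item $QS_n=TQ$, since both sides agree at each $e_i$. Hence $S_n[Y]\subset Y$.
\item For $z=\sum_ic_ie_i\in\ell_p$ we have $\|z-S_nz\|^p\leq(1+\mu^p)\sum_{i>n}|c_i|^p$, which tends to $0$ as $n\to\infty$.
\end{itemize}
By $(\dagger)$, applied to the restrictions $S_n|_Y$, the space $Y$ has the $\mu$-AP. As $\mu>\lambda$ was arbitrary, it has the $\lambda$-AP.
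\end{proof}

\begin{corollary}
Let $0<p\leq 1$. If an operator maps $\ell_p$ onto a quasi Banach space with the BAP, then its kernel has the BAP.
\end{corollary}

\begin{proof}
Call the kernel $Y$. By the open mapping theorem the target space is isomorphic to $\ell_p/Y$, and isomorphisms preserve the BAP.
\end{proof}

This completes the proof of the theorem of \cite{CCM}. The argument works unchanged in $\ell_p(I)$ for any set $I$, with the operators indexed by the finite subsets of $I$.

\section{Two complements}

Nothing below is needed for Theorem~\ref{th:main}. We go through the two matters raised in \cite[Section 2.9]{CCM} from the present point of view.

\subsection{Which converse is true?}
The BAP of $Y$ does not imply that of $\ell_p/Y$. For $p<1$, Kalton \cite{K} showed that the kernel of a quotient map $\ell_p\lra L_p$ has a basis, while $L_p$ has no nonzero finite rank operators. The stronger conclusion reached in our proof, however, can be reversed. In the language of \cite{FJP}, it says that the pair $(\ell_p,Y)$ has the BAP.

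\begin{corollary}
The space $\ell_p/Y$ has the $\lambda$-AP if and only if, for each $\mu>\lambda$, the identity of $\ell_p$ is the pointwise limit of finite rank operators $S_n$ with $\|S_n\|\leq\mu$ and $S_n[Y]\subset Y$.
\end{corollary}

\begin{proof}
Necessity was shown in the proof of Theorem~\ref{th:main}. Conversely, the formula $T_nQ=QS_n$ defines finite rank operators on $\ell_p/Y$ with $\|T_n\|\leq\mu$. They converge pointwise to the identity, and $(\dagger)$ applies.
\end{proof}

\subsection{Other ambient spaces}
The same lemma gives the theorem on $\mathscr L_1$-spaces in \cite{CM}, as well as the version for discrete $\mathscr L_p$-spaces outlined in \cite{CCM}. All we need is the following property of a $p$-Banach space $Z$:

\medskip
\noindent$(\ddagger)$ \emph{There are $\kappa\geq 1$ and nets of finite rank operators $A_\alpha:Z\lra\ell_p$ and $B_\alpha:\ell_p\lra Z$, with $\|A_\alpha\|\leq1$ and $\|B_\alpha\|\leq\kappa$, such that $B_\alpha A_\alpha\to\id_Z$ pointwise.}
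\medskip

In an $\mathscr L_1$-space, each finite dimensional subspace lies in one that is $\rho$-complemented and $\rho$-isomorphic to some $\ell_1^n$, with $\rho$ depending only on the space \cite{LR}. This gives $(\ddagger)$ with $p=1$.

A discrete $\mathscr L_p$-space is, up to isomorphism, a locally complemented closed subspace $Z$ of $\ell_p$; see \cite{K}. This means that there is $\kappa$ such that, for each finite dimensional $H\subset\ell_p$ and each $\e>0$, some $J:H\lra Z$ with $\|J\|\leq\kappa$ satisfies $\|Jz-z\|\leq\e\|z\|$ on $H\cap Z$. To check $(\ddagger)$, fix a finite set $D\subset Z$ and $\e>0$. Take a basis projection $P_n$ of $\ell_p$ with $\|P_nz-z\|\leq\e\|z\|$ on $D$, and then take $J$ for the span $H$ of $D$ and $e_1,\dots,e_n$. The operators $A=P_n|_Z$ and $B=JP_n$ satisfy $\|BAz-z\|^p\leq(\kappa^p+1)\e^p\|z\|^p$ on $D$, as required.

\begin{proposition}
Let $Y$ be a closed subspace of a $p$-Banach space $Z$ satisfying $(\ddagger)$. If $X=Z/Y$ has the BAP, then so does $Y$.
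\end{proposition}

\begin{proof}
Suppose $X$ has the $\lambda$-AP and fix $\mu>\max(\lambda,\kappa)$. Let $E\subset Y$ be finite dimensional. By $(\dagger)$, some finite rank operator $R$ on $Z$ with $\|R\|<\mu$ fixes $E$. Take a finite rank operator $T$ on $X$ that fixes $QR[Z]$, with $\|T\|<\mu$.

Apply Lemma~\ref{lem:ball} to $F=T[X]$ and the radii $\kappa\|T\|<\kappa\mu$. Lifting the vectors $TQB_\alpha e_i$ to the resulting space $G$, we obtain operators $V_\alpha:\ell_p\lra G$ with $QV_\alpha=TQB_\alpha$ and $\|V_\alpha\|\leq\kappa\mu$. The space $G$ is finite dimensional and does not depend on $\alpha$. So, by Tychonoff's theorem, a subnet of $(V_\alpha A_\alpha)$ converges pointwise to an operator $V:Z\lra G$, and we have $\|V\|\leq\kappa\mu$ and $QV=TQ$.

The finite rank operator $S=R+V(\id-R)$ fixes $E$. It maps $Y$ into $Y$, because
$$
QS=QR+TQ-TQR=TQ.
$$
Finally, $\|S\|^p\leq\mu^p+(\kappa\mu)^p(1+\mu^p)$, and this bound does not depend on $E$.
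\end{proof}

\section{A question left aside}

It is asked in \cite{CCM} whether, for $p<1$, a closed subspace $Y$ of $\ell_p$ has a basis whenever $\ell_p/Y$ has one, as Lusky proved for $p=1$. Our proof does not decide this, since the operators $S_n$ need not be projections and need not commute.

\end{document}
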